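\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,indentfirst}

\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}

\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\AGL{{\rm AGL}}
\def\AGaL{{\rm A}\Gamma{\rm L}}

\begin{document}

\title{Quantum symmetry of Paley graphs and of graphs of prime order or prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no Paley graph has quantum symmetry, and that a vertex
transitive graph of prime order can have quantum symmetry only if it is
complete or empty. This finishes the classification begun by Banica,
Bichon and Chenevier in 2007. Both results follow from a quantum version
of the theorem of Carlitz and McConnel, which holds for every nontrivial
multiplicative character of every finite field. We deduce that
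connected non-complete arc transitive graphs of prime valency and girth
$3$ have no quantum symmetry. We also show that Paley graphs and vertex
transitive graphs of prime order are determined by their homomorphism
counts from planar graphs.
\end{abstract}

\noindent{\bf Keywords:} quantum automorphism; Paley graph; arc
transitive graph; quantum isomorphism

\section{Introduction}

All graphs considered here are finite and undirected, with no loops or
multiple edges. A \emph{magic unitary} is a square matrix $u=(u_{xy})$
of projections in a nonzero unital $C^*$-algebra such that every row and
every column has sum $1$. A \emph{quantum automorphism} of a graph
$\Gamma$ is a magic unitary, indexed by the vertices, that commutes with
the adjacency matrix $A_\Gamma$. Those with complex entries are just the
permutation matrices of the automorphisms of $\Gamma$. We say that
$\Gamma$ has \emph{quantum symmetry} if some quantum automorphism has two
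entries that do not commute. For example, if $a,b$ are non-commuting
projections, then
\[
\begin{pmatrix} a&1-a&0&0\\ 1-a&a&0&0\\ 0&0&b&1-b\\ 0&0&1-b&b\end{pmatrix}
\]
is a quantum automorphism of $K_4$. Adding an identity block shows that
a graph has quantum symmetry whenever it admits two disjoint
transpositions as automorphisms. This applies to the complete and the
empty graphs on at least $4$ vertices.

Quantum automorphism groups of graphs were introduced by Bichon
\cite{Bichon} and Banica \cite{Banica}, following Wang \cite{Wang}; we
use Banica's definition. No algorithm decides whether an arbitrary graph
has quantum symmetry \cite{DS}, and much of the work on the subject
concerns particular families. Two basic ones are the vertex transitive
graphs of prime order and the Paley graphs. Their ordinary automorphisms
are described by classical theorems of Burnside and Carlitz.

A vertex transitive graph of prime order $p$ is a Cayley graph
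$\Cay(\mathbb Z_p,S)$. Let $h$ be the number of $a\in\mathbb Z_p^*$ with
$aS=S$. Banica, Bichon and Chenevier \cite{BBC} proved that there is no
quantum symmetry if $p>6^{\varphi(h)}$, where $\varphi$ is Euler's
function. This left open whether the complete and empty graphs are the
only ones with quantum symmetry. Orders up to $11$ were settled in
\cite{BB}, and order $13$ in \cite{Chassaniol}. The Paley graphs of
prime order have $h=\frac{p-1}{2}$, so they lie at the opposite extreme
from the range of \cite{BBC}. The Paley graphs of orders $5,9,13$ and
$17$ are known to have no quantum symmetry, see
\cite{BB,Chassaniol,Schmidt-2}. To our knowledge the question has
remained open for both families. We answer it by studying the following
matrices.

\begin{defi}\label{def-B}
{\rm Let $F_q$ be the field of order $q$, and let $\chi$ be a nontrivial
complex character of $F_q^*$, extended by $\chi(0)=0$. Then $B(\chi)$ is
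the matrix indexed by $F_q$ with $(x,y)$-entry $\chi(y-x)$. If
$q\equiv1\pmod 4$ and $\chi$ has order $2$, the \emph{Paley graph}
$P(q)$ has vertex set $F_q$, and its edges are the pairs $\{x,y\}$ with
$\chi(y-x)=1$.}
\end{defi}

Carlitz \cite{Carlitz} (for $\chi$ of order $2$) and McConnel
\cite{McConnel} (in general) showed that a permutation commuting with
$B(\chi)$ lies in $\AGaL(1,q)$. Our main theorem says that magic
unitaries give nothing more.

\begin{theo}\label{thm-main}
{\rm (a)} For every prime power $q$ and every nontrivial character $\chi$
of $F_q^*$, a magic unitary that commutes with $B(\chi)$ has pairwise
commuting entries.

{\rm (b)} No Paley graph has quantum symmetry.

{\rm (c)} A vertex transitive graph of prime order $p$ has quantum
symmetry if and only if $p\geq5$ and the graph is complete or empty.
\end{theo}

Our approach has a parallel in the classification of $2$-geodesic transitive
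graphs of prime valency by Devillers, Jin, Li and Praeger \cite{DJLP}.
They find the size of the overlap between the neighbourhoods of two
vertices, and play it against the rigid affine structure seen from each
vertex. In our setting, two non-commuting entries of
a quantum automorphism give rise to a nonzero vector which is supported
on the vertices that fail to distinguish two given vertices. A count
shows that there are too few such vertices to carry this vector.
Combining this with the way in which \cite{DJLP} passes information from
vertex to vertex through triangles, we obtain our second theorem.

\begin{theo}\label{thm-valency}
Let $\Gamma$ be a connected non-complete arc transitive graph of prime
valency and girth $3$. Then $\Gamma$ has no quantum symmetry.
\end{theo}

This covers the antipodal double covers of $K_{p+1}$ classified in
\cite{DJLP}. The graphs $K_{p,p}$ and $K_{2,2,2}$ show that neither the
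condition on the girth nor the condition on the valency can be dropped.

Two graphs $\Sigma,\Gamma$ are \emph{quantum isomorphic} if
$A_\Sigma w=wA_\Gamma$ for some magic unitary $w$, see \cite{AMR,LMR}.
Man\v{c}inska and Roberson \cite{MR} proved that this holds if and only
if every planar graph has the same number of homomorphisms to $\Sigma$
as to $\Gamma$. In general it does not force $\Sigma\cong\Gamma$.

\begin{theo}\label{thm-iso}
Let $\Gamma$ be a Paley graph or a vertex transitive graph of prime
order. Then every graph that is quantum isomorphic to $\Gamma$ is
isomorphic to $\Gamma$. Equivalently, $\Gamma$ is determined by the
numbers of homomorphisms to it from planar graphs.
\end{theo}

The proof of Theorem \ref{thm-main} (a) uses the fact that a suitable
character reduces, modulo a prime, to a polynomial of degree less than
$q/2$. This fails for the function that defines the Peisert graphs, and
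we do not know whether the conclusion of Theorem \ref{thm-main} (b)
extends to all of them.

\section{Preliminaries}

This section collects the facts we need about magic unitaries and about
graphs of prime order. For a graph $\Gamma$ we write $V\Gamma$ for the
vertex set and $\Aut\Gamma$ for the automorphism group. The set of
neighbours of a vertex $x$ is $\Gamma(x)$, and $[\Gamma(x)]$ is the
subgraph it induces. For projections $e,f$ we write $e\leq f$ if $fe=e$.
Projections with sum $1$ in a $C^*$-algebra are pairwise orthogonal, so
two different entries in one row, or in one column, of a magic unitary
have product $0$.

The first lemma is standard, see for example \cite{Banica,LMR}.

\begin{lemma}\label{lem-basic}
Let $u$ be a magic unitary, and let $B,B'$ be complex square matrices
indexed by its rows and its columns, respectively.

{\rm (a)} We have $Bu=uB'$ if and only if $u_{xx'}u_{yy'}=0$ whenever
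$B_{xy}\neq B'_{x'y'}$.

{\rm (b)} Suppose that $A_\Sigma u=uA_\Gamma$ for graphs $\Sigma,\Gamma$,
and that the entries of $u$ commute. For an isomorphism
$g:\Sigma\to\Gamma$ put $e_g=\prod_x u_{x,x^g}$. Then the $e_g$ are
pairwise orthogonal projections with sum $1$, and $u_{xx'}$ is the sum of
those $e_g$ with $x^g=x'$.
\end{lemma}
{\bf Proof.} (a) The equation $Bu=uB'$ says that
\[
\sum_y B_{xy}u_{yy'}=\sum_{x'}u_{xx'}B'_{x'y'}\qquad\text{for all }x,y'.
\]
Multiplying by $u_{xx'}$ on the left and by $u_{yy'}$ on the right gives
$(B_{xy}-B'_{x'y'})u_{xx'}u_{yy'}=0$. Conversely, summing the last
equation over $x'$ and $y$ gives back the displayed one.

(b) Expand $1=\prod_x\sum_{x'}u_{xx'}$ as a sum over all maps
$g:V\Sigma\to V\Gamma$. The terms are pairwise orthogonal projections.
The term of $g$ is zero unless $g$ is injective and, by (a), preserves
adjacency and non-adjacency. Multiplying the expansion by $u_{xx'}$ gives
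the last claim. $\Box$

\medskip

We shall establish commutation by means of the next observation. For $a$
an entry of $u$, it is the basic tool of Schmidt
\cite{Schmidt-1,Schmidt-2}.

\begin{lemma}\label{lem-commute}
Let $u$ be a magic unitary over $\mathcal A$, let $x$ be a row index and
let $a\in\mathcal A$. If $u_{xx'}\,a\,u_{xx''}=0$ whenever $x'\neq x''$,
then $a$ commutes with every $u_{xx'}$.
\end{lemma}
{\bf Proof.} Since row $x$ has sum $1$, both $u_{xx'}a$ and $au_{xx'}$ are
equal to $u_{xx'}au_{xx'}$. $\Box$

\medskip

For graphs of prime order we use two known results. The first is
Burnside's theorem, and the second is a form of Chebotarev's theorem on
roots of unity.

\begin{lemma}{\rm(\cite[Theorem 3.5B]{DM})}\label{lem-burnside}
If a transitive permutation group of prime degree $p$ is not
$2$-transitive, then it is permutationally isomorphic to a subgroup of
$\AGL(1,p)$.
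\end{lemma}

\begin{lemma}{\rm(\cite[Theorem 1.1]{Tao})}\label{lem-tao}
Let $p$ be a prime. A nonzero linear combination of $k$ characters of the
additive group $\mathbb Z_p$ is nonzero at $p+1-k$ or more points.
\end{lemma}

Let $\Delta$ be a vertex transitive graph of prime order $p$. Then
$\Aut\Delta$ contains a $p$-cycle, so $\Delta\cong\Cay(\mathbb Z_p,S)$
for some $S=-S\subseteq\mathbb Z_p^*$, where $x,y$ are adjacent when
$y-x\in S$. Part (c) below is essentially contained in \cite{BBC}.

\begin{lemma}\label{lem-circulant}
Suppose that $\Delta=\Cay(\mathbb Z_p,S)$ is neither complete nor empty.
Let $E=\{a\in\mathbb Z_p^*\mid aS=S\}$ and $h=|E|$. Then the following
hold.

{\rm (a)} $h\leq|S|\leq p-1-h$, and different vertices have different
neighbourhoods.

{\rm (b)} Only the identity automorphism of $\Delta$ fixes two vertices.

{\rm (c)} If $\chi$ is a character of $\mathbb Z_p^*$ with kernel $E$, then
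$\chi$ is nontrivial and $B(\chi)$ is a polynomial in $A_\Delta$.

{\rm (d)} Every eigenvector of $A_\Delta$ has at least $p+1-h$ nonzero
entries.
\end{lemma}
{\bf Proof.} Both $S$ and $\mathbb Z_p^*\setminus S$ are nonempty unions of
cosets of $E$, and a nonempty proper subset of $\mathbb Z_p$ is fixed by
no nonzero translation. This proves (a), and shows that $\chi$ is
nontrivial. The group $\Aut\Delta$ is not $2$-transitive, so (b) follows
from Lemma \ref{lem-burnside}.

Let $\zeta=e^{2\pi i/p}$. The characters $x\mapsto\zeta^{tx}$, for
$t\in\mathbb Z_p$, form a basis of eigenvectors of $A_\Delta$, with
eigenvalues $\lambda_t=\sum_{s\in S}\zeta^{ts}$. For $t\neq0$ we have
$\lambda_t<|S|=\lambda_0$. Since $\zeta,\ldots,\zeta^{p-1}$ are linearly
independent over $\mathbb Q$, for nonzero $t,t'$ we have
$\lambda_t=\lambda_{t'}$ if and only if $tS=t'S$, that is, $tE=t'E$. So
each eigenspace is spanned by at most $h$ characters, and (d) follows from
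Lemma \ref{lem-tao}. The same characters are eigenvectors of $B(\chi)$,
with eigenvalues $\sum_s\chi(s)\zeta^{ts}$. These depend only on $tE$, and
hence only on $\lambda_t$, which proves (c). $\Box$

\section{Proof of Theorem \ref{thm-main}}

Throughout this section $q\geq3$ is a power of a prime $p$, and $h$ is a
divisor of $q-1$ with $h<q-1$. Thus $2h\leq q-1$, and $p$ does not divide
$h$.

Let $K$ be the field generated over $\mathbb Q$ by the complex $(q-1)$th
roots of unity, and let $R$ be the localisation of its ring of integers at
a prime ideal containing $p$. Then $R$ is a discrete valuation ring whose
residue field has order $q$. We identify this residue field with $F_q$,
and write $\rho:R\to F_q$ for the reduction map. The map $\rho$ restricts
to an isomorphism from the group of $(q-1)$th roots of unity onto
$F_q^*$. Let $\omega$ be the inverse of this isomorphism, and put
\[
\chi=\omega^h,\qquad \psi=\omega^{-1},\qquad \chi(0)=\psi(0)=0,\qquad
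J=\sum_{t\in F_q}\psi(t)\chi(1-t).
\]
The kernel of $\chi$ is the subgroup $E$ of order $h$ in $F_q^*$, and
$\rho(\chi(t))=t^h$ for all $t\in F_q$. The function $\psi$ is injective
on $F_q$.

We begin by counting the points that do not distinguish two given points,
and by reducing the Jacobi sum $J$.

\begin{lemma}\label{lem-count}
{\rm (a)} Let $a,b$ be distinct elements of $F_q$, and let
$\Omega=\{s\in F_q\mid\chi(s-a)=\chi(s-b)\}$. Then $a,b\notin\Omega$ and
$|\Omega|=h-1$.

{\rm (b)} $\rho(J)=h\neq0$ in $F_q$.
\end{lemma}
{\bf Proof.} (a) As $\chi$ vanishes only at $0$, neither $a$ nor $b$ lies in
$\Omega$. The map $s\mapsto(s-a)/(s-b)$ is a bijection from
$F_q\setminus\{a,b\}$ onto $F_q\setminus\{0,1\}$, and it takes $\Omega$
onto $E\setminus\{1\}$.

(b) We have
\[
\rho(J)=\sum_{t\neq0}t^{-1}(1-t)^h
=\sum_{i=0}^h(-1)^i\binom hi\sum_{t\neq0}t^{i-1}.
\]
The inner sum is $-1$ if $q-1$ divides $i-1$, and $0$ otherwise. Since
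$q-1\geq2$ and $h<q-1$, only $i=1$ contributes. Hence $\rho(J)=h$. $\Box$

\medskip

The next lemma is the main step of the proof. Auxiliary polynomials of
the shape used in it also occur in the work of Hanson and Petridis
\cite{HP} on cliques in Paley graphs.

\begin{lemma}\label{lem-system}
Let $a,b$ be distinct elements of $F_q$. Suppose that
$n:F_q\to\mathbb C$ satisfies
\[
\sum_{r\in F_q}\chi(s-r)n(r)=J\chi(s-a)n(s)=J\chi(s-b)n(s)
\qquad\text{for all }s\in F_q. \tag{$*$}
\]
Then $n=0$.
\end{lemma}
{\bf Proof.} Suppose not. As $(*)$ is a homogeneous linear system with
coefficients in $K$, it has a nonzero solution with values in $K$. After
scaling, we may assume that $n$ takes values in $R$ and that
$\rho(n(s))\neq0$ for some $s$.

Let $\Omega$ be as in Lemma \ref{lem-count}, and let $s\notin\Omega$. Since
$J\neq0$, the second equality in $(*)$ gives $n(s)=0$. The first equality
then gives $\sum_r\chi(s-r)n(r)=0$. Therefore the polynomial
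\[
f(X)=\sum_{r\in F_q}\rho(n(r))\,(X-r)^h\in F_q[X]
\]
vanishes on $F_q\setminus\Omega$. This set has $q-h+1>h$ elements, while
$f$ has degree at most $h$. Hence $f=0$.

Now let $s\in\Omega$. Applying $\rho$ to $(*)$ gives
\[
0=f(s)=\rho(J)\,(s-a)^h\,\rho(n(s)).
\]
By Lemma \ref{lem-count}, $\rho(J)\neq0$ and $s\neq a$, so
$\rho(n(s))=0$. Thus $\rho(n(s))=0$ for every $s\in F_q$, contrary to the
choice of $n$. $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thm-main}.} (a) Let $u$ be a magic
unitary over $\mathcal A$ that commutes with $B(\chi)$. By Lemma
\ref{lem-basic} (a), this condition depends only on the kernel of $\chi$.
So we may assume that $\chi=\omega^h$ as above.

Fix $x\in F_q$, and for $s\in F_q$ define
\[
Y_s=\sum_{z\in F_q}\psi(z-x)\,u_{zs}\in\mathcal A .
\]
Comparing the $(z,s)$-entries of $uB(\chi)$ and $B(\chi)u$ gives
$\sum_r\chi(s-r)u_{zr}=\sum_t\chi(t-z)u_{ts}$. For $t\neq x$, the
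substitution $z=x+(t-x)v$ gives
\[
\sum_z\psi(z-x)\chi(t-z)=J\chi(t-x)\psi(t-x).
\]
It follows that, for some $c\in\mathbb C$,
\[
\sum_r\chi(s-r)Y_r=J\sum_{t\neq x}\chi(t-x)\psi(t-x)\,u_{ts}+c\,u_{xs}.
\tag{$**$}
\]

Let $a\neq b$ in $F_q$. Then $u_{xa}u_{xs}u_{xb}=0$. By Lemma
\ref{lem-basic} (a), $u_{xa}u_{ts}=0$ unless $\chi(t-x)=\chi(s-a)$.
Similarly $u_{ts}u_{xb}=(u_{xb}u_{ts})^*=0$ unless $\chi(t-x)=\chi(s-b)$.
Put $N_s=u_{xa}Y_su_{xb}$. Multiplying $(**)$ by $u_{xa}$ on the left and by
$u_{xb}$ on the right, we obtain
\[
\sum_r\chi(s-r)N_r=J\chi(s-a)N_s=J\chi(s-b)N_s .
\]
So for every linear functional $\theta$ on $\mathcal A$, the function
$n(s)=\theta(N_s)$ satisfies $(*)$, and is zero by Lemma \ref{lem-system}.
Hence $u_{xa}Y_su_{xb}=0$ whenever $a\neq b$. By Lemma \ref{lem-commute},
$Y_s$ commutes with every $u_{xa}$.

The projections $u_{zs}$, for $z\in F_q$, are pairwise orthogonal with sum
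$1$, and their coefficients $\psi(z-x)$ in $Y_s$ are pairwise distinct. By
Lagrange interpolation, each $u_{zs}$ is a polynomial in $Y_s$. Thus
$u_{zs}$ commutes with $u_{xa}$. As $x,a,z,s$ were arbitrary, (a) is
proved.

(b) A quantum automorphism of $P(q)$ commutes with $A_{P(q)}$, with the
identity matrix and with the all-ones matrix. For $\chi$ of order $2$, the
matrix $B(\chi)$ is a linear combination of these three, so (a) applies.

(c) If the graph is neither complete nor empty, then it has no quantum
symmetry by Lemma \ref{lem-circulant} (c) and part (a). Complete and empty
graphs have quantum symmetry when $p\geq5$, by the example in Section 1.
They have none when $p\leq3$, since every magic unitary of size at most $3$
has commuting entries \cite{Wang}. $\Box$

\section{Proof of Theorem \ref{thm-valency}}

Throughout this section $\Gamma$ is a connected non-complete arc transitive
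graph of prime valency $p$ and girth $3$, and $u$ is a quantum automorphism
of $\Gamma$ over $\mathcal A$. The graphs $[\Gamma(x)]$ are all isomorphic
to one vertex transitive graph $\Delta=\Cay(\mathbb Z_p,S)$. This graph is
not empty because $\Gamma$ has girth $3$, and it is not complete because
$\Gamma$ is connected and non-complete. Let $h$ be as in Lemma
\ref{lem-circulant}.

The first lemma bounds the overlap of two neighbourhoods. It adapts the
count in \cite[Lemma 4.1]{DJLP}.

\begin{lemma}\label{lem-overlap}
If $v,w$ are distinct vertices, then $|\Gamma(v)\cap\Gamma(w)|\leq p-1-h$.
\end{lemma}
{\bf Proof.} Let $C=\Gamma(v)\cap\Gamma(w)$. If $v,w$ are adjacent, then
$|C|=|S|\leq p-1-h$ by Lemma \ref{lem-circulant} (a). So we may assume that
$v,w$ are not adjacent and that $C$ contains a vertex $z$.

If $C=\Gamma(v)$, then $\Gamma(v)=\Gamma(w)$, so $v$ and $w$ have the same
neighbourhood in $[\Gamma(z)]$. This contradicts Lemma
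\ref{lem-circulant} (a). Hence $C$ is a nonempty proper subset of
$\Gamma(v)$.

The stabiliser of $v$ in $\Aut\Gamma$ is transitive on $\Gamma(v)$, so one
of its elements $g$ induces a $p$-cycle on $\Gamma(v)$. The sets $C^{g^i}$,
for $0\leq i<p$, are distinct. Therefore so are the vertices $w^{g^i}$, and
they all lie at distance $2$ from $v$. The vertex $z$ belongs to exactly
$|C|$ of the sets $C^{g^i}$, so it is adjacent to $|C|$ of these vertices.
But $z$ has exactly $p-1-|S|$ neighbours at distance $2$ from $v$. Thus
$|C|\leq p-1-|S|\leq p-1-h$. $\Box$

\begin{lemma}\label{lem-adjacent}
If $x,y$ are adjacent, then $u_{xx'}$ and $u_{yy'}$ commute for all vertices
$x',y'$.
\end{lemma}
{\bf Proof.} Fix a vertex $x$, distinct vertices $x',x''$, and a linear
functional $\theta$ on $\mathcal A$. Let $M$ be the complex matrix with
entries
\[
M_{yy'}=\theta(u_{xx'}u_{yy'}u_{xx''}),\qquad
y\in\Gamma(x),\ y'\in\Gamma(x').
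\]
For such $y,y'$, the equation $A_\Gamma u=uA_\Gamma$ gives
\[
\sum_{z\in\Gamma(y)}u_{xx'}u_{zy'}u_{xx''}
=\sum_{z'\in\Gamma(y')}u_{xx'}u_{yz'}u_{xx''}.
\]
By Lemma \ref{lem-basic} (a), the terms with $z\notin\Gamma(x)$ or
$z'\notin\Gamma(x')$ vanish. Hence $A_{[\Gamma(x)]}M=MA_{[\Gamma(x')]}$, so
the row space of $M$ is invariant under the symmetric matrix
$A_{[\Gamma(x')]}$. Also $u_{yy'}u_{xx''}=0$ unless $y'\in\Gamma(x'')$, so
every row of $M$ is supported on $\Gamma(x')\cap\Gamma(x'')$.

If $M\neq0$, then its row space contains an eigenvector of
$A_{[\Gamma(x')]}$. By Lemma \ref{lem-overlap} this eigenvector has at most
$p-1-h$ nonzero entries, which contradicts Lemma \ref{lem-circulant} (d).
So $M=0$ for every $\theta$. Thus $u_{xx'}u_{yy'}u_{xx''}=0$ for
$y\in\Gamma(x)$ and $y'\in\Gamma(x')$. The same holds for
$y'\notin\Gamma(x')$, as then $u_{xx'}u_{yy'}=0$. Now apply Lemma
\ref{lem-commute}. $\Box$

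\medskip

We say that a nonzero projection $e\in\mathcal A$ \emph{determines} a vertex
$y$ if $e\leq u_{yy'}$ for some $y'$. In that case $u_{yy''}e=0$ for all
$y''\neq y'$.

\begin{lemma}\label{lem-local}
Let $x$ be a vertex.

{\rm (a)} There are pairwise orthogonal nonzero projections with sum $1$,
each of which determines $x$ and all its neighbours.

{\rm (b)} A nonzero projection that determines $x$ and two distinct
neighbours of $x$ determines all neighbours of $x$.
\end{lemma}
{\bf Proof.} Let $x'$ be a vertex such that $P=u_{xx'}$ is nonzero. By Lemma
\ref{lem-adjacent}, the elements $w_{yy'}=Pu_{yy'}$, for $y\in\Gamma(x)$ and
$y'\in\Gamma(x')$, are projections in the $C^*$-algebra $P\mathcal AP$. By
Lemma \ref{lem-basic} (a), they form a magic unitary $w$ over this algebra,
and $A_{[\Gamma(x)]}w=wA_{[\Gamma(x')]}$. Both graphs are isomorphic to
$\Delta$, so the entries of $w$ commute by Theorem \ref{thm-main} (c).
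Lemma \ref{lem-basic} (b) now gives pairwise orthogonal projections $e_g$
with sum $P$, indexed by the isomorphisms $g:[\Gamma(x)]\to[\Gamma(x')]$.
They satisfy $e_g\leq u_{y,y^g}$ for all $y\in\Gamma(x)$. Taking the nonzero
$e_g$ for all $x'$ proves (a).

For (b), suppose that $e\neq0$ lies below each of $u_{xx'}$, $u_{yy'}$ and
$u_{zz'}$, where $y,z$ are distinct neighbours of $x$. Then
$y',z'\in\Gamma(x')$ by Lemma \ref{lem-basic} (a), and
$e\leq w_{yy'}w_{zz'}$. This product is the sum of the $e_g$ with $y^g=y'$
and $z^g=z'$. By Lemma \ref{lem-circulant} (b), there is at most one such
$g$. Hence $e\leq e_g$ for some $g$, and $e$ determines all neighbours of
$x$. $\Box$

\medskip

We can now pass through triangles, as in \cite[Lemma 4.2]{DJLP}.

\bigskip

\noindent{\bf Proof of Theorem \ref{thm-valency}.} Fix a vertex $x$, and let
$e_1,\ldots,e_m$ be the projections given by Lemma \ref{lem-local} (a).
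Suppose that $e_i$ determines a vertex $v$ and all its neighbours, and let
$y\in\Gamma(v)$. The edge $\{v,y\}$ lies in a triangle $\{v,y,z\}$, so $e_i$
determines $y$ and its two neighbours $v,z$. By Lemma \ref{lem-local} (b),
it determines all neighbours of $y$. Since $\Gamma$ is connected, it follows
that $e_i$ determines every vertex.

Hence $u_{yy'}e_i\in\{0,e_i\}$ for all $y,y',i$. So each entry
$u_{yy'}=\sum_iu_{yy'}e_i$ is a sum of some of the pairwise orthogonal
projections $e_i$, and the entries of $u$ commute. $\Box$

\section{Proof of Theorem \ref{thm-iso}}

We first attach a subgroup of $\Aut\Gamma$ to a quantum isomorphism. This
subgroup is the one that appears in the theory of Musto, Reutter and Verdon
\cite{MRV}. We give a direct proof of the properties that we need.

\begin{lemma}\label{lem-group}
Suppose that $\Gamma$ has no quantum symmetry, and that $\Sigma$ is quantum
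isomorphic but not isomorphic to $\Gamma$. Then, for some $n\geq2$, the group
$\Aut\Gamma$ has a subgroup $L$ of order $n^2$ whose orbits on $V\Gamma$ all
have size at most $n$. If $L$ is transitive, then $|V\Gamma|$ divides $n$.
\end{lemma}
{\bf Proof.} Let $w=(w_{yx})$, with $y\in V\Sigma$ and $x\in V\Gamma$, be a
magic unitary over $\mathcal A$ such that $A_\Sigma w=wA_\Gamma$. Let
$a\mapsto\overline a$ be the conjugate-linear isomorphism from $\mathcal A$
onto its complex conjugate algebra $\overline{\mathcal A}$. The elements
\[
u_{xx'}=\sum_{y\in V\Sigma}w_{yx}\otimes\overline{w_{yx'}}
\]
form a magic unitary over $\mathcal A\otimes_{\min}\overline{\mathcal A}$. By
Lemma \ref{lem-basic} (a), it is a quantum automorphism of $\Gamma$. So its
entries are commuting projections, and they generate a finite-dimensional
algebra. This algebra lies in $W\otimes\overline{\mathcal A}$ for some
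finite-dimensional subspace $W$ of $\mathcal A$.

For vertices $x_1,\ldots,x_k$ of $\Gamma$ we have
\[
u_{x_1x_1}\cdots u_{x_kx_k}
=\sum_{\mathbf y}a_{\mathbf y}\otimes\overline{a_{\mathbf y}},
\qquad\text{where }a_{\mathbf y}=w_{y_1x_1}\cdots w_{y_kx_k}.
\]
If a linear functional $\theta$ vanishes on $W$, then applying
$\theta\otimes\overline\theta$ gives
$\sum_{\mathbf y}|\theta(a_{\mathbf y})|^2=0$. Hence every $a_{\mathbf y}$
lies in $W$, and the entries of $w$ generate a finite-dimensional
$C^*$-algebra. Passing to a simple quotient, we may assume that they generate
$\mathcal A=M_n(\mathbb C)$. Here $n\geq2$, as otherwise $w$ is a permutation
matrix and $\Sigma\cong\Gamma$.

Give $M_n(\mathbb C)$ the trace inner product, and let $u_{xx'}$ act on it as
the projection $T\mapsto\sum_yw_{yx}Tw_{yx'}$. This projection fixes $T$ if
and only if $w_{yx}T=Tw_{yx'}$ for all $y$. So by Lemma \ref{lem-basic} (b),
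$M_n(\mathbb C)$ is the direct sum of the subspaces
\[
M_g=\{T\mid w_{yx}T=Tw_{y,x^g}\text{ for all }x,y\},\qquad g\in\Aut\Gamma .
\]
We have $M_gM_{g'}\subseteq M_{gg'}$ and $M_g^*=M_{g^{-1}}$, and the subspace
belonging to the identity consists of the scalar matrices. Thus, for nonzero
$T\in M_g$, the matrix $TT^*$ is a nonzero scalar. It follows that $T$ is
invertible and spans $M_g$. Hence $L=\{g\mid M_g\neq0\}$ is a subgroup of
order $n^2$.

For $g\in L$, the projections $w_{yx}$ and $w_{y,x^g}$ are similar, so they
have the same rank. Given $x$, choose $y$ with $w_{yx}\neq0$. The ranks of the
entries in row $y$ have sum $n$. Therefore $|x^L|\leq n$, and $|V\Gamma|$
divides $n$ if $L$ is transitive. $\Box$

\begin{lemma}\label{lem-nogroup}
Let $q=p^f$ with $p$ an odd prime, and let $L\leq\AGaL(1,q)$ have order $n^2$,
where $n\geq2$. Then $q$ does not divide $n$. If $L$ is intransitive on $F_q$,
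then it has an orbit of size greater than $n$.
\end{lemma}
{\bf Proof.} The group $\AGaL(1,q)$ has order $q(q-1)f$, which is not
divisible by $q^2$. So $q$ does not divide $n$. Suppose that $L$ is
intransitive and that all its orbits have size at most $n$.

Let $L_0=L\cap\AGL(1,q)$, and let $N$ be the group of translations in $L$. We
regard $N$ as an additive subgroup of $F_q$, and it is proper because $L$ is
intransitive. An element $t\mapsto at+b$ of $L_0\setminus N$ has $a\neq1$ and
$aN=N$. Hence $(a-1)N=N$, and the element fixes exactly one coset of $N$ in
$F_q$. As $L_0/N$ is abelian, this coset is the same for all elements of
$L_0\setminus N$. A point outside it has trivial stabiliser in $L_0$, and if
$L_0=N$ then so does every point. Thus $|L_0|\leq n$. Since $|L:L_0|\leq f$,
we obtain $n\leq f$.

A non-identity element $t\mapsto at^\sigma+b$ of $\AGaL(1,q)$ fixes at most
$\sqrt q$ points. This is clear if $\sigma=1$. Otherwise the difference of two
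fixed points solves $at^\sigma=t$, and the solutions form a space of dimension
at most $1$ over the fixed field of $\sigma$. Every point stabiliser $L_x$ has
order at least $n$, so counting fixed points gives
\[
nq\leq\sum_{x\in F_q}|L_x|\leq q+(n^2-1)\sqrt q .
\]
Hence $\sqrt q\leq n+1\leq f+1$. As $q$ is odd and $f\geq n\geq2$, this forces
$q=9$ and $n=2$. Then equality holds throughout the display, so every orbit of
$L$ has size $2$. This is impossible on $9$ points. $\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thm-iso}.} Let $A_\Sigma w=wA_\Gamma$ for a
magic unitary $w$, so that $\Sigma$ and $\Gamma$ have the same order. For
distinct $y,z\in V\Sigma$ there are $x,x'\in V\Gamma$ with
$w_{yx}w_{zx'}\neq0$, and necessarily $x\neq x'$. So if $\Gamma$ is complete
or empty, then Lemma \ref{lem-basic} (a) gives $\Sigma\cong\Gamma$.

In all other cases $\Gamma$ has odd prime power order $q$, and it has no
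quantum symmetry by Theorem \ref{thm-main}. We may also regard $\Aut\Gamma$ as
a subgroup of $\AGaL(1,q)$, by \cite{Carlitz} for Paley graphs and by Lemma
\ref{lem-burnside} for graphs of prime order. If $\Sigma\not\cong\Gamma$, then
Lemma \ref{lem-group} provides a subgroup $L$ that contradicts Lemma
\ref{lem-nogroup}. Hence $\Sigma\cong\Gamma$. The statement about planar graphs
follows from the theorem of \cite{MR} quoted in Section 1. $\Box$

\end{document}
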